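\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\js}[2]{\Big(\frac{#1}{#2}\Big)}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\Sd}{S_{\mathrm{disc}}}
\newcommand{\Sn}{S_{\mathrm{norm}}}
\newcommand{\Sc}{S_{\mathrm{cube}}}

\begin{document}
\title{The least solution of Legendre's equation}
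\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the typical size of the least solution of $ax^2+by^2+cz^2=0$,
when the soluble equations are ordered by discriminant. It is Holzer's bound
divided by the number of divisors of $abc$.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the size of the smallest rational point on a conic.
General conics were treated by Cassels \cite{cassels} in the worst case, and
by Le Boudec \cite{lb} on average. Elsenhans and Jahnel \cite{ej} have
compared the smallest point on a Fano variety with the inverse of the leading
constant in Manin's conjecture.

Our aim is to find the typical size of the least solution of Legendre's
equation
\begin{equation}\label{eq:L}
ax^2+by^2+cz^2=0 .
\end{equation}
We parametrise the soluble equations by the set
$$
S=\{(a,b,c)\in\ZZ^3:\ \text{$abc$ is square-free and \eqref{eq:L} has a
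non-zero integer solution}\}.
$$
For $\bv=(x,y,z)$ we put
$$
\|\bv\|=\max\Big\{\frac{|x|}{\sqrt{|bc|}},\ \frac{|y|}{\sqrt{|ac|}},\
\frac{|z|}{\sqrt{|ab|}}\Big\},
$$
and we let $m=m(a,b,c)$ be the least value of $\|\bv\|$ at a non-zero integer
solution.

Holzer's theorem \cite{holzer} states that $m\leq1$. Other proofs are due to
Mordell \cite{mordell} and to Cochrane and Mitchell \cite{cm}. The bound is
attained by $x^2+y^2=pz^2$, for every prime $p\equiv1\md4$. To our knowledge it
has not been improved for typical equations, even by a factor $o(1)$. In the
other direction, Le Boudec \cite[Thm.~2]{lb} shows that Cassels' bound is
within a power of a logarithm of the truth for almost all soluble conics, and
he notes that the same can be done for diagonal conics. His argument is a
first moment over all equations, so it loses the proportion of soluble ones.
For diagonal conics with coefficients up to $P$ this proportion has order
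$(\log P)^{-3/2}$, by work of Serre \cite{serre90}, Hooley \cite{hooley} and
Guo \cite{guo}.

For $P\geq2$ we consider the families
\begin{align*}
\Sd(P)&=\{(a,b,c)\in S: |abc|\leq P\},\\
\Sn(P)&=\{(1,b,c)\in S: |b|,|c|\leq P\}.
\end{align*}
The first occurs in work of Nasserden and Xiao \cite{nx}, and the second in
work of Friedlander and Iwaniec \cite{fi}. A property holds for \emph{almost
all} elements of a family if the proportion of exceptions tends to $0$ as
$P\to\infty$. Let $\tau$ be the divisor function. We shall prove the following
result.

\begin{theorem}\label{main}
Let $\psi(P)\to\infty$. For almost all $(a,b,c)\in\Sd(P)$, and for almost all
$(a,b,c)\in\Sn(P)$, we have
$$
\frac{1}{\psi(P)\,\tau(abc)}\leq m(a,b,c)\leq\frac{\psi(P)}{\tau(abc)}.
$$
\end{theorem}

Combining this with the normal order of $\tau(abc)$ on soluble equations, we
find the exact power of the logarithm by which Holzer's bound can be improved.

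\begin{cor}\label{cor}
We have
$$
m(a,b,c)=\begin{cases}
(\log P)^{-\frac32\log2+o(1)}, &\text{for almost all $(a,b,c)\in\Sd(P)$},\\
(\log P)^{-\log2+o(1)}, &\text{for almost all $(a,b,c)\in\Sn(P)$}.
\end{cases}
$$
\end{cor}

Here $\frac32\log2=1.039\dots$. The proof uses the fact that the three
coefficients are typically not of the same size. For the family
$\Sc(P)=\{(a,b,c)\in S:|a|,|b|,|c|\leq P\}$ we do not obtain the exact
exponent, but we still improve both the upper and the lower bound.

\begin{theorem}\label{cube}
Let $\theta_1=\log2+\frac12=1.193\dots$ and
$\theta_2=\frac32\log2-\frac12=0.539\dots$. For any $\ve>0$ and almost all
$(a,b,c)\in\Sc(P)$, we have
$$
(\log P)^{-\theta_1-\ve}\leq m(a,b,c)\leq(\log P)^{-\theta_2+\ve}.
$$
\end{theorem}

The upper bounds are the main point. To each solution of moderate size we
attach a fraction in $\QQ/\ZZ$, and we show that a suitable rational
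approximation to it produces a very small solution. An equation with no small
solution therefore supplies many fractions in a set of small measure, and an
upper bound sieve shows that this is rare.

\section{The solutions of Legendre's equation}\label{s:alg}

Arithmetic functions are extended to negative integers by $g(-n)=g(n)$. For
square-free $n$ we write
$$
\sigma(n)=\sum_{e\mid n}e^{-1/2}=\prod_{p\mid n}(1+p^{-1/2}),
$$
so that $|n|/\phi(n)\ll\sigma(n)$.

Suppose that $abc$ is square-free and that $a,b,c$ do not all have the same
sign. Let $a_0,b_0,c_0$ be the odd parts of $|a|,|b|,|c|$. By Legendre's
theorem, the characteristic function of $S$ is then
\begin{equation}\label{eq:ind}
\frac{1}{\tau(a_0b_0c_0)}\sum_{a_1a_2=a_0}\ \sum_{b_1b_2=b_0}\
\sum_{c_1c_2=c_0}\js{-bc}{a_1}\js{-ac}{b_1}\js{-ab}{c_1}.
\end{equation}
Since $abc$ is square-free, the coordinates of a primitive solution are
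pairwise coprime, and
\begin{equation}\label{eq:cop}
(x,bc)=(y,ac)=(z,ab)=1 .
\end{equation}

We begin by producing many solutions of moderate size. The lattices used for
this are classical (see \cite{cm,cr}), and the lemma is a variant of results of
Heath-Brown \cite{hb}, adapted to the norm $\|\cdot\|$.

\begin{lemma}\label{l:many}
Let $(a,b,c)\in S$ and $\Delta=|abc|$. Suppose that $H$ is large, and that
$\tau(\Delta)\leq H^{1/10}$ and $m\geq H^{-1/10}$. Then there are
$\gg H\tau(\Delta)/\sigma(\Delta)$ primitive solutions such that
\begin{equation}\label{eq:size}
\|\bv\|\leq H,\qquad |z|\geq\tfrac14H\sqrt{|ab|}.
\end{equation}
\end{lemma}

\begin{proof}
For each $p\mid a$ choose a root $r_p$ of $br_p^2+c\equiv0\md p$, and impose
the condition $y\equiv r_pz\md p$. Do the same, cyclically, for $p\mid b$ and
$p\mid c$. This defines a lattice $\Gamma\subset\ZZ^3$ of index $\Delta$. There
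are at least $\tau(\Delta)/2$ choices, and by \eqref{eq:cop} a primitive
solution lies in only one of these lattices. So it suffices to find
$\gg H\phi(\Delta)/\Delta$ solutions in each $\Gamma$.

The bilinear form $(axx'+byy'+czz')/\Delta$ is integral on $\Gamma$, of
determinant $\pm1$, and indefinite. By \cite[Ch.~V]{serre}, its quadratic form
is $\pm(X^2+Y^2-Z^2)$ in a suitable basis of $\Gamma$. For $(s,t)\in\ZZ^2$, let
$\bv(s,t)$ be the solution with coordinates $(s^2-t^2,2st,s^2+t^2)$ in this
basis. It determines $(s,t)$ up to sign.

Suppose that $s,t$ are coprime and of opposite parity. Then $\bv(s,t)$ is
primitive in $\Gamma$, so a prime $p$ which divides it in $\ZZ^3$ divides
$\Delta$. We cannot have $p=2$: every integer solution satisfies the condition
imposed at $2$, so that $\frac12\bv(s,t)$ would lie in $\Gamma$. For odd
$p\mid\Delta$ the kernel of $\Gamma/p\Gamma\to(\ZZ/p\ZZ)^3$ is a line, so
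$p\mid\bv(s,t)$ for at most one ratio $(s:t)$ modulo $p$. Thus $\bv(s,t)$ is
primitive in $\ZZ^3$ as soon as $(s,t)$ avoids a certain sublattice of index
$p$ for each $p\mid2\Delta$, and avoids $p\ZZ^2$ for each $p\nmid2\Delta$.

In the coordinates $x/\sqrt{|bc|}$, $y/\sqrt{|ac|}$, $z/\sqrt{|ab|}$, suitably
ordered, our form is again $\pm(X^2+Y^2-Z^2)$. Every real automorphism of this
form is, up to sign, the symmetric square of a matrix of determinant $\pm1$.
Hence there is an area-preserving linear map $(s,t)\mapsto\zeta\in\CC$ such
that these coordinates of $\bv(s,t)$ are
$\pm(\Re\zeta^2,\Im\zeta^2,|\zeta|^2)$. In particular
$\|\bv(s,t)\|=|\zeta|^2$, and so $|\zeta|\geq\sqrt m$ at every non-zero
$(s,t)\in\ZZ^2$. Moreover \eqref{eq:size} holds in the region
$$
H/2\leq|\zeta|^2\leq H,\qquad \pi/12\leq\arg\zeta\leq\pi/6,
$$
which has area $\pi H/48$. If $\Lambda\subset\ZZ^2$ has index $e$, then
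$n\Lambda$ has no point in this region when $n>\sqrt{H/m}$, and otherwise it
has $\pi H/(48en^2)+O(n^{-1}\sqrt{H/m})$. By inclusion and exclusion, the
number of admissible $(s,t)$ is
$$
\frac{\pi H}{48}\prod_{p\mid2\Delta}\Big(1-\frac1p\Big)
\prod_{p\nmid2\Delta}\Big(1-\frac1{p^2}\Big)
+O\big(\tau(\Delta)\sqrt{H/m}\,\log H\big).
$$
The main term is $\gg H\phi(\Delta)/\Delta\geq H^{9/10}$, and the error term is
$O(H^{7/10})$.
\end{proof}

Now let $d_1\mid a$, $d_2\mid b$, $d_3\mid c$ be positive, and put
$d=d_1d_2d_3$. To a primitive solution with $z\neq0$ we attach a modulus $q$
and a class $\rho=\rho(\bv)$ modulo $q$, defined by
\begin{equation}\label{eq:rho}
q=|z|d_3,\qquad d_1d_2\,\rho\,y\equiv ax\md q .
\end{equation}
This makes sense because $(aby,q)=1$. By \eqref{eq:L} we have
\begin{equation}\label{eq:root}
(d_1d_2\rho)^2\equiv-ab\md q .
\end{equation}
The next result is a descent in the spirit of Mordell's \cite{mordell}. What
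matters for us is that each divisor of $d$ gives a different way to descend.

\begin{lemma}\label{l:desc}
Let $(a,b,c)\in S$ with $ab\neq-1$, and let $\bv$ be a primitive solution
satisfying \eqref{eq:size}. Suppose that
$$
\Big|\frac\rho q-\frac k{ft}\Big|\leq\frac1{dH},
$$
where $k\in\ZZ$ and $f,t$ are positive integers with $f\mid d$. Then
$m\leq128ft^2/(dH)$.
\end{lemma}

\begin{proof}
We may assume that $z>0$. Write $e=d/f=e_1e_2e_3$ with $e_i\mid d_i$, and put
$$
s=d_1d_2\rho t-zek=zdt\Big(\frac\rho q-\frac k{ft}\Big).
$$
Then $e_1e_2\mid s$ and $|s|\leq zt/H\leq t\sqrt{|ab|}$. Let $D=-ab$, which is
not a square, and consider the elements
$$
\xi=ax+y\sqrt D,\qquad \zeta=s-t\sqrt D
$$
of $\ZZ[\sqrt D]$. Choose $r$ with $ry\equiv ax\md{z^2d_3}$. Then
$$
r^2\equiv D\md{z^2e_3},\quad \xi\equiv y(r+\sqrt D)\md{z^2e_3},\quad
\zeta\equiv t(r-\sqrt D)\md{ze_3}.
$$
It follows that $z^2e_3\mid\xi\zeta^2$. Also $e_1e_2\mid\zeta^2$, since
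$e_1e_2$ divides $s$ and $D$. As $\xi$ lies in the ideal $a\ZZ+\sqrt D\,\ZZ$ and
$(ze_3,ab)=1$, we obtain integers $x',y'$ such that
$$
\frac{\xi\zeta^2}{z^2e}=ax'+y'\sqrt D .
$$
The number $z'=(s^2-Dt^2)/(ze)$ is a non-zero integer. Since $\xi$ has norm
$-acz^2$, taking norms shows that $(x',y',z')$ is a solution of \eqref{eq:L}.

In both embeddings we have $|\xi|\leq2H|a|\sqrt{|bc|}$ and
$|\zeta|\leq2t\sqrt{|ab|}$. By \eqref{eq:size}, this gives
$$
\max\{|ax'|,\ |y'|\sqrt{|ab|}\}\leq\frac{128\,t^2}{He}|a|\sqrt{|bc|},\qquad
|z'|\leq\frac{8t^2}{He}\sqrt{|ab|}.
$$
Hence $m\leq128t^2/(He)$, as required.
\end{proof}

It remains to define the quantities that we shall estimate. Let
$1\leq A\leq B\leq C$ be powers of $2$, and put
$$
\cB=\{(a,b,c)\in\ZZ^3: A\leq|a|<2A,\ B\leq|b|<2B,\ C\leq|c|<2C\},
$$
$$
L=\log C,\qquad V=\frac{ABC}{\sqrt{\log2A\,\log2B\,\log2C}}.
$$
We always assume that $C$ is large and that $\log B\geq L^{1/10}$. In
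particular $ab\neq-1$, so that $z\neq0$ for every non-zero solution.

Fix $0<\delta\leq\frac12$, $0<\ve\leq\frac1{10}$ and $u\geq60/\delta$. We call
the box $\cB$ \emph{lopsided} if $B\geq AC^\delta$, and \emph{balanced} if
$C\leq A/\delta$. Let $w=C^{1/u}$, and let $n^\flat$ be the product of the
primes $p\leq w$ which divide $n$. A triple in $S\cap\cB$ is \emph{regular} if
the following conditions hold.
\begin{enumerate}
\item[(i)] We have $\sigma(abc)\leq u$ and $(abc)^\flat\leq C^{\delta/100}$.
\item[(ii)] For $n\in\{a,b,c\}$ we have
$L^{-\ve}\leq\tau(n)(\log2|n|)^{-\frac12\log2}\leq L^\ve$.
\item[(iii)] If $\cB$ is lopsided, then $c/c^\flat$ does not divide
$s^2+abt^2$ for any non-zero $(s,t)\in\ZZ^2$ with
$|s|\leq C^{\delta/6}\sqrt{AB}$ and $|t|\leq C^{\delta/6}$.
\end{enumerate}
The \emph{type} $\bd=(d_1,d_2,d_3)$ of a regular triple is
$(a^\flat,b^\flat,c^\flat)$ in a lopsided box, and $(a^\flat,b^\flat,1)$ in a
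balanced box. These are the values that we use in \eqref{eq:rho}. By (ii) we
have $\tau(abc)\leq L^2$. Since $abc$ has at most $4u$ prime factors larger
than $w$, we also have
\begin{equation}\label{eq:taud}
\tau(d)\asymp_u\begin{cases}\tau(abc), &\text{if $\cB$ is lopsided},\\
\tau(ab), &\text{if $\cB$ is balanced}.\end{cases}
\end{equation}

Let $N_0(\cB)$ be the number of triples in $S\cap\cB$ which are not regular.
When $\cB$ is lopsided and $K\geq2$, let $N_1(\cB)$ and $N_2(\cB)$ be the
numbers of regular triples with
$$
m<\frac1{K\tau(abc)}\qquad\text{and}\qquad m>\frac K{\tau(abc)},
$$
respectively. When $\cB$ is balanced, we use instead the conditions
$m<L^{-\theta_1-3\ve}$ and $m>L^{-\theta_2+4\ve}$.

\section{Technical lemmas}

We need two estimates for character sums. The first is a standard consequence
of the Siegel--Walfisz theorem (compare \cite[Cor.~2]{fi}).

\begin{lemma}\label{l:sw}
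Let $J\geq1$ and $X\geq3$. Let $h$ be a multiplicative function supported on
square-free integers. Suppose that $|h|\leq1$ and that the sequence $(h(p))_p$
has total variation at most $2$. Let $\chi$ be a non-principal character of
modulus at most $(\log X)^J$, and let $k\geq1$ satisfy $\log k\leq(\log X)^J$.
Then
$$
\sum_{n\leq X,\ (n,k)=1}h(n)\chi(n)\ll_J\frac X{(\log X)^J}.
$$
\end{lemma}

\begin{proof}
Put $Y=\exp\sqrt{\log X}$. The integers with no prime factor larger than $Y$
contribute $O(XY^{-1/2})$, by \cite[\S III.5]{ten}. Write the others as $n'p$,
where $p>Y$ is the largest prime factor. Dropping the condition $p\nmid k$
costs $O(XY^{-1}(\log X)^J)$. For fixed $n'$, the prime $p$ now runs over an
interval in $[Y,X/n']$. By the Siegel--Walfisz theorem and partial summation,
the sum over $p$ is $\ll_J(X/n')(\log X)^{-J-1}$. It remains to sum over $n'$.
\end{proof}

The second is due to Friedlander and Iwaniec \cite[Lemma~2]{fi}.

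\begin{lemma}\label{l:fi}
Let $(\alpha_k)$ and $(\beta_n)$ be complex sequences, bounded by $1$ and
supported on odd integers. For $M,N\geq1$ we have
$$
\sum_{k\leq M}\sum_{n\leq N}\alpha_k\beta_n\js nk
\ll MN\,(M^{-1/6}+N^{-1/6})(\log3MN)^{7/6}.
$$
\end{lemma}

Let $\gamma$ be the multiplicative function on square-free integers with
$\gamma(p)=1-(1-1/p)^2$. We use Selberg's sieve in the following form.

\begin{lemma}\label{l:sieve}
Let $\cP$ be a set of odd primes not exceeding $w$. Consider a finite family of
integers with non-negative weights. Suppose that, for each square-free
$k\leq w^2$ composed of primes of $\cP$, the multiples of $k$ have total weight
$X\gamma(k)+O(kXw^{-10})$. Then the members with no prime factor in $\cP$ have
total weight $\ll X\prod_{p\in\cP}(1-1/p)^2$.
\end{lemma}

\begin{proof}
By \cite[Thm.~4.1]{hr} the bound holds with an additional term
$O(Xw^{-10}\sum_{k\leq w^2}3^{\omega(k)}k)$, where $\omega(k)$ is the number of
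prime factors of $k$. This term is $O(Xw^{-5})$, which is admissible.
\end{proof}

We also recall what completion and Weil's bound for Kloosterman sums give for
the modular hyperbola. If $(r,q)=1$ and $I_1,I_2$ are intervals of lengths
$X_1,X_2\geq1$, then
\begin{equation}\label{eq:weil}
\#\{(n_1,n_2)\in I_1\times I_2:n_1n_2\equiv r\md q\}
=\frac{X_1X_2\phi(q)}{q^2}
+O\Big(q^{\frac1{100}}\Big(q^{\frac12}+\frac{X_1+X_2}q\Big)\Big).
\end{equation}

Our last lemma says that the approximations required in Lemma \ref{l:desc}
usually exist. The treatment of overlaps goes back to Duffin and Schaeffer
\cite{ds}.

\begin{lemma}\label{l:cover}
Let $d$ be square-free, let $M\geq d$ and $N\geq2$, and suppose that
$Y=\tau(d)M/N\geq2$. Let $q\geq N$ be an integer. Then, for all but
$O(q\,\sigma(d)^2Y^{-1}\log Y)$ classes $\rho$ modulo $q$, there are $k\in\ZZ$
and positive integers $f,t$ such that
$$
f\mid d,\qquad ft^2\leq M,\qquad\Big|\frac\rho q-\frac k{ft}\Big|\leq\frac1N .
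$$
\end{lemma}

\begin{proof}
Let $T(M)$ be the number of triples $(f,t,k)$ with $f\mid d$, $ft^2\leq M$ and
$0\leq k<ft$. Then $T(M')\leq\tau(d)M'$ for every $M'>0$, and
$T(M)\geq\frac14\tau(d)M$ because $M\geq d$. Thus $T=T(M)$ satisfies
$T/N\asymp Y$.

For $r\in\QQ/\ZZ$, let $\nu(r)$ be the number of these triples with
$k/(ft)=r$. Let $n$ be the denominator of $r$, and put $g=(n,d)$ and
$\lambda(r)=Mg/n^2$. The condition $n\mid ft$ means that $t=jn/(f,g)$ for an
integer $j\geq1$, and then
$$
ft^2=j^2e\,\frac{n^2}g,\qquad\text{with } e=\frac{fg}{(f,g)^2}.
$$
The map $f\mapsto e$ permutes the divisors of $d$. Hence
$$
\nu(r)=\sum_{e\mid d}\Big\lfloor\sqrt{\lambda(r)/e}\Big\rfloor
\leq\sigma(d)\sqrt{\lambda(r)},
$$
and $\nu(r)\geq1$ if and only if $\lambda(r)\geq1$. Applying the last assertion
with $M/W$ in place of $M$, we see that at most $T(M/W)\leq NY/W$ points $r$
have $\lambda(r)\geq W$. A dyadic decomposition now gives
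\begin{equation}\label{eq:nu}
\sum_{\lambda(r)>Y^2}\nu(r)\ll\sigma(d)N,\qquad
\sum_{\lambda(r)\leq Y^2}\nu(r)^2\ll\sigma(d)^2NY\log Y .
\end{equation}

Let $I_r\subset\RR/\ZZ$ be the arc of length $1/N$ centred at $r$, and put
$$
\Psi=\sum_{\lambda(r)\leq Y^2}\nu(r)\mathbf 1_{I_r}.
$$
By \eqref{eq:nu} we have $\int\Psi=T/N+O(\sigma(d))$, and the terms $r=r'$
contribute $O(\sigma(d)^2Y\log Y)$ to $\int\Psi^2$. In the terms $r\neq r'$ we
drop the condition on $\lambda$. Fix $n_1=ft$ and $n_2=f't'$, with least common
multiple $\ell$. As $k,k'$ vary, the difference $k/n_1-k'/n_2$ takes each value
$j/\ell$ in $\RR/\ZZ$ exactly $n_1n_2/\ell$ times. The overlaps with $j\neq0$
therefore have total length at most
$$
\frac{n_1n_2}\ell\sum_{j\neq0}\max\Big\{0,\frac1N-\frac{|j|}\ell\Big\}
\leq\frac{n_1n_2}{N^2}.
$$
The sum of this over $f,t,f',t'$ is $(T/N)^2$. We deduce that
$$
\int(\Psi-T/N)^2\ll\sigma(d)^2Y\log Y,
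$$
so that $\Psi$ vanishes on a set of measure $O(\sigma(d)^2Y^{-1}\log Y)$. If
$\rho$ is exceptional, then $\Psi$ vanishes on the arc of length $1/q$ centred
at $\rho/q$. These arcs have disjoint interiors, and the lemma follows.
\end{proof}

\section{Study of $N_0(\cB)$}

We first estimate multiplicative functions on $S\cap\cB$, by the method of
\cite{fi}. In this section the implied constants are absolute, unless the
contrary is indicated.

\begin{lemma}\label{l:mean}
We have $\#(S\cap\cB)\asymp V$. Moreover, let $g_1,g_2,g_3$ be multiplicative
functions with $0\leq g_i(p)\leq2$, such that each sequence $(g_i(p))_p$ has
total variation at most $4$. Then, with $(X_1,X_2,X_3)=(A,B,C)$, we have
$$
\sum_{(a,b,c)\in S\cap\cB}g_1(a)g_2(b)g_3(c)\ll
V\exp\Big(\sum_{i=1}^3\sum_{p\leq2X_i}\frac{g_i(p)-1}{2p}\Big).
$$
\end{lemma}

\begin{proof}
We insert \eqref{eq:ind}, and call a term \emph{diagonal} if $a_1b_1c_1=1$ or
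$a_2b_2c_2=1$. We claim that the other terms contribute $O(ABCL^{-10})$.

Fix the signs and the parities of $a,b,c$, and the classes modulo $8$ of the
six variables. By quadratic reciprocity, the product of symbols is a constant
sign times
$$
\js{b_2c_2}{a_1}\js{a_2c_2}{b_1}\js{a_2b_2}{c_1}.
$$
The six variables are pairwise coprime, and each carries a weight
$\mu^2g_i/\tau$ to which Lemma~\ref{l:sw} applies. Say that two variables are
\emph{linked} if they have different letters and different indices, so that
exactly one symbol joins them. Put $U=L^{90}$, and split the sum according to
which variables exceed $U$.

Suppose that two linked variables exceed $U$. When the other four are fixed,
the sum over these two is a bilinear form as in Lemma \ref{l:fi}, since their
ranges are independent and their coprimality is detected by the symbol. Summing
over the other four, we obtain $O(ABC\,U^{-1/6}L^5)=O(ABCL^{-10})$.

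Suppose now that no two linked variables exceed $U$. One of $b_1,b_2$ exceeds
$U$, and so does one of $c_1,c_2$. These two must have the same index $i$, and
then the three variables with the other index $j$ are at most $U$. If the term
is not diagonal, then $a_jc_j>1$ or $a_jb_j>1$. In the first case we detect the
class of $b_i$ by characters modulo $8$. The sum over $b_i$ is then twisted by
non-principal characters of modulus at most $8U^2$. Since
$\log(B/b_j)\gg L^{1/10}$, Lemma \ref{l:sw} with $J=2000$ bounds it by
$O(Bb_j^{-1}L^{-14})$. Summing over the other variables gives $O(ABCL^{-10})$.
In the second case we argue in the same way with $c_i$. This proves the claim.

The upper bound now follows on applying the standard inequality
\cite[\S III.3]{ten}
\begin{equation}\label{eq:ht}
\sum_{n\leq2X}\frac{\mu^2(n)g_i(n)}{\tau(n)}\ll\frac X{\sqrt{\log2X}}
\exp\Big(\sum_{p\leq2X}\frac{g_i(p)-1}{2p}\Big)
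\end{equation}
to the diagonal terms.

For the lower bound we take $g_1=g_2=g_3=1$. By Hilbert reciprocity the two
diagonal terms add up to $(1+(-ac,-bc)_2)/\tau(a_0b_0c_0)$, which is
non-negative. For odd $abc$, the Hilbert symbol equals $1$ unless
$a\equiv b\equiv c\md4$. Given odd values of $|a|,|b|,|c|$, we can choose signs
which are not all equal and which avoid this case. Hence
$$
\#(S\cap\cB)\geq\sum_{\substack{(a,b,c)\in\cB\\ a,b,c>0}}
\frac{\mu^2(2abc)}{\tau(abc)}+O(ABCL^{-10}).
$$
Put $h_j(n)=\mu^2(n)(\phi(n)/n)^j/\tau(n)$ for $j\in\{0,1,2\}$. Let $X$ be
large and let $\log k\leq(\log X)^{11}$. Keeping only the integers $n=n'p$ with
$n'\leq X^{1/3}$, we find that
$$
\sum_{\substack{X\leq n<2X\\(n,k)=1}}h_j(n)
\gg\frac X{\log X}\,\frac{\phi(k)}k\sum_{n'\leq X^{1/3}}\frac{h_j(n')}{n'}
\gg\frac{\phi(k)}k\,\frac X{\sqrt{\log X}}.
$$
We apply this to $c$, $b$ and $a$ in turn, with $j=0,1,2$. When $A$ is bounded,
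we use instead that $[A,2A)$ contains $1$ or an odd prime. This gives
$\#(S\cap\cB)\gg V$.
\end{proof}

We can now count the triples which are not regular. Taking $g_i=\sigma$ shows
that $\sigma(abc)>u$ for $O(V/u)$ triples. Next take
$g_i(p)=2^{\log p/\log w}$ for $p\leq w$, and $g_i(p)=1$ otherwise. Then
$\sum_p(g_i(p)-1)/p\ll1$, and so $(abc)^\flat>C^{\delta/100}$ for
$O(2^{-\delta u/100}V)$ triples.

For (ii), we take $g_1(p)=1\pm\ve$ and $g_2=g_3=1$. Markov's inequality shows
that
$$
\Big|\omega(a)-\sum_{p\leq2A}\frac1{2p}\Big|\leq\ve\log L,
$$
with $O(VL^{-\ve^2/2})$ exceptions. The same holds for $b$ and $c$, and these
inequalities imply (ii) when $C$ is large.

Finally, suppose that $\cB$ is lopsided, that (i) holds and that (iii) fails.
There are $O((AB)^{3/2}C^{\delta/3})$ choices for $(a,b,s,t)$. The integer
$s^2+abt^2$ is not zero, so the divisor bound leaves $O_\delta(C^{\delta/50})$
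choices for the pair $(c^\flat,c/c^\flat)$. Since $\sqrt{AB}\leq C^{1-\delta/2}$,
the total is $O_\delta(ABC^{1-\delta/7})$.

Altogether, as $C\to\infty$ with $\delta,\ve,u$ fixed, we have
\begin{equation}\label{eq:N0}
N_0(\cB)\ll\big(u^{-1}+2^{-\delta u/100}+o(1)\big)V .
\end{equation}

\section{Study of $N_1(\cB)$}

From now on the implied constants may depend on $\delta,\ve,u$, but not on $K$.
Let $\bd$ be the type of a regular triple. Let $n(d_1)$ be the number of
square-free $a$ with $A\leq|a|<2A$ and $a^\flat=d_1$, and put
$$
E(\bd)=\begin{cases}
\dfrac{n(d_1)BC}{d_2d_3L^2}, &\text{if $\cB$ is lopsided},\\[3mm]
\dfrac{ABC}{d_1d_2L^2}, &\text{if $\cB$ is balanced}.
\end{cases}
$$
Since $\tau(a)\ll\tau(a^\flat)$, it follows from \eqref{eq:ht} that
$\sum n(d_1)/\tau(d_1)\ll A/\sqrt{\log2A}$. We also have
$\sum1/(d_i\tau(d_i))\leq\prod_{p\leq w}(1+\frac1{2p})\ll L^{1/2}$. Therefore
\begin{equation}\label{eq:E}
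\sum_{\bd}\frac{E(\bd)}{\tau(d)}\ll\begin{cases}
V, &\text{if $\cB$ is lopsided},\\
VL^{1/2}, &\text{if $\cB$ is balanced}.\end{cases}
\end{equation}
The following estimate will serve for both $N_1(\cB)$ and $N_2(\cB)$.

\begin{lemma}\label{l:count}
Let $0<H\leq C^{\delta/10}$ and $\beta>0$. For each $z\neq0$, let $R_z$ be a
set of at most $\beta q$ classes modulo $q=|z|d_3$. Consider the pairs formed
by a regular triple of type $\bd$ and a primitive solution $\bv$ such that
$\|\bv\|\leq H$ and $\rho(\bv)\in R_z$. Their number is $O(\beta HE(\bd))$.
\end{lemma}

\begin{proof}
We have $0<|z|\leq Z$, where $Z=2H\sqrt{AB}$. Put $\ell_z=\log(2Z/|z|)$ and
$\pi_z=(|z|/\phi(z))^2$. Since $\sum_{0<|z|\leq Z}\ell_z\pi_z\ll Z$, it
suffices to show that each pair $(z,\rho)$ contributes
\begin{equation}\label{eq:goal}
\ll\ell_z\pi_z\frac{E(\bd)}{q\sqrt{AB}}.
\end{equation}
We may assume that $(d_1d_2\rho,q)=1$. Let $\cP$ be the set of odd primes
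$p\leq w$ which do not divide $zd$. Since $\sigma(d)\leq u$, we have
\begin{equation}\label{eq:P}
\prod_{p\in\cP}(1-1/p)^2\ll\pi_zL^{-2}.
\end{equation}

First fix $a$ and $b$, coprime to $q$. By \eqref{eq:cop}, the point $(x,y)$
lies in a lattice
$$
\Lambda=\{(x,y)\in\ZZ^2:ax\equiv ry\md{z^2d_3}\},
$$
where $r^2\equiv-ab\md{z^2d_3}$ and $r\equiv d_1d_2\rho\md q$. By Hensel's
lemma there are at most four such classes $r$. The lattice has index $z^2d_3$.
In any basis of $\Lambda$,
$$
F=-\frac{ax^2+by^2}{z^2d_3}
$$
is an integral binary quadratic form of discriminant $-4ab$, and its value at
our point is $c/d_3$.

In the coordinates $x^*=x\sqrt{|a|}$, $y^*=y\sqrt{|b|}$ we have
$$
|x^*|,|y^*|\leq3H\sqrt{ABC},\qquad|x^{*2}\pm y^{*2}|\leq W^2,
$$
where $W=|z|\sqrt{2C}$ and the sign is that of $ab$. For the sign $+$, this set
lies in a disc of radius $W$. For the sign $-$, it is covered by the rectangles
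$|x^*\pm y^*|\leq2^{j+1}W$, $|x^*\mp y^*|\leq2^{-j}W$, with $0\leq j\ll\ell_z$.
In either case $(x,y)$ lies in one of $O(\ell_z)$ symmetric convex regions
$\cR$, on which $F\ll C/d_3$, and for which
\begin{equation}\label{eq:G}
\frac{\operatorname{area}(\cR)}{\det\Lambda}\asymp G,\qquad
\text{with } G=\frac C{d_3\sqrt{AB}}.
\end{equation}

\medskip

Suppose that $\cB$ is balanced, so that $G\ll1$. The point $(x,y)$ is primitive
in $\Lambda$, and $\cR$ contains $O(1+G)$ such points. Thus each $(a,b)$
contributes $O(\ell_z)$. Write $a=d_1a'$ and $b=d_2b'$. By \eqref{eq:root} we
have $a'b'\equiv-d\rho^2\md q$, and $a'b'$ has no prime factor in $\cP$. We
sift the products $a'b'$, over all integers $a',b'$ in the relevant ranges
which satisfy this congruence. For square-free $k$, the condition $k\mid a'b'$
is detected by
$$
\mu(k)\sum_{\substack{k_1\mid a',\ k_2\mid b'\\ [k_1,k_2]=k}}\mu(k_1)\mu(k_2).
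$$
We have $q\ll C^{21/20}$ and $d\leq C^{1/200}$. So \eqref{eq:weil} shows that,
for $k$ as in Lemma \ref{l:sieve}, the number of pairs with $k\mid a'b'$ is
$$
X\gamma(k)+O(kXC^{-1/4}),\qquad\text{with } X=\frac{4AB\phi(q)}{dq^2}.
$$
By Lemma \ref{l:sieve} and \eqref{eq:P}, there are $O(\pi_zAB/(dqL^2))$ pairs
$(a,b)$. This proves \eqref{eq:goal} in the balanced case.

\medskip

Suppose now that $\cB$ is lopsided. We shall sift $b$ and $c$ together.
Consider a pair $(\Lambda,\cR)$ such that $\Lambda\cap\cR$ contains a point
$(x,y)$ coming from a regular triple. Let $\lambda_1\leq\lambda_2$ be the
successive minima of $\Lambda$ with respect to $\cR$. By Minkowski's theorem
$\lambda_1\lambda_2\asymp1/G$. Moreover $\Lambda$ has a basis $\be_1,\be_2$,
with $\be_1=(x_1,y_1)\in\lambda_1\cR$, in which every point of $\Lambda\cap\cR$
has coordinates $O(1/\lambda_1)$ and $O(1/\lambda_2)$. The integers
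$$
s=\frac{axx_1+byy_1}{z^2d_3},\qquad t=\frac{xy_1-x_1y}{z^2d_3}
$$
satisfy
$$
0\neq s^2+abt^2=\frac c{d_3}F(\be_1)\ll\Big(\frac{\lambda_1C}{d_3}\Big)^2
\ll\frac{AB}{\lambda_2^2}.
$$
Up to sign, $t$ is the second coordinate of $(x,y)$ in our basis. Hence
$t\ll1/\lambda_2$ and $s\ll\sqrt{AB}/\lambda_2$. Condition (iii) now forces
$1/\lambda_2\gg C^{\delta/6}$. Thus, in this basis, $\Lambda\cap\cR$ is
contained in a rectangle of $O(G)$ integer points, both of whose sides are
$\gg C^{\delta/6}$.

Fix $a$ and write $b=d_2b'$. By \eqref{eq:root}, $b'$ lies in a single class
modulo $q$. This class has $X+O(1)$ elements in the relevant range, where
$$
X=\frac{2B}{d_2q}\geq\frac{\sqrt{B/A}}{dH}\geq C^{\delta/6}.
$$
To each of these elements we attach one form $F_b$ and one rectangle $\Pi_b$.
Among the $O(\ell_z)$ forms and rectangles just constructed, we take those for
which the proportion of values with no prime factor in $\cP$ is largest. If
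there are none, we take $F_b(s,t)=s^2+abt^2$ and a square of side $C$. We then
form the family of integers $b'F_b(s,t)$, for $(s,t)\in\Pi_b$, with weights
$1/\#\Pi_b$. The contribution of $a$ is $O(\ell_zG)$ times the weight of the
members with no prime factor in $\cP$.

A prime $p\in\cP$ does not divide $2ad_2q$. The proportion of $(s,t)$ modulo
$p$ with $p\mid b'F_b(s,t)$ is therefore
$$
\nu_p(b')=\begin{cases}
1, &\text{if $p\mid b'$},\\
\dfrac1p+\dfrac{p-1}{p^2}\js{-ad_2b'}p, &\text{otherwise}.
\end{cases}
$$
This depends only on $b'$ modulo $p$, and not on the choice of $F_b$. Its mean
value over $b'$ modulo $p$ is $\gamma(p)$. For $k$ as in Lemma \ref{l:sieve},
the multiples of $k$ thus have weight
$$
\sum_{b'}\Big(\prod_{p\mid k}\nu_p(b')+O(kC^{-\delta/6})\Big)
=X\gamma(k)+O(kXC^{-\delta/6}).
$$
Since $C^{-\delta/6}\leq w^{-10}$, Lemma \ref{l:sieve} and \eqref{eq:P} show
that $a$ contributes $O(\ell_z\pi_zGXL^{-2})$. Summing over at most $n(d_1)$
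values of $a$, we obtain \eqref{eq:goal}.
\end{proof}

To estimate $N_1(\cB)$ we take $\beta=1$, with $R_z$ the set of all classes. A
least solution is primitive. If $\cB$ is lopsided we choose $H=1/(K\tau(d))$.
If $\cB$ is balanced we choose $H=L^{-\theta_1-3\ve}$, and we note that
$\tau(d)\ll L^{\log2+2\ve}$ by (ii). Lemma \ref{l:count} and \eqref{eq:E} then
give
\begin{equation}\label{eq:N1}
N_1(\cB)\ll\begin{cases}V/K, &\text{if $\cB$ is lopsided},\\
VL^{-\ve}, &\text{if $\cB$ is balanced}.\end{cases}
\end{equation}

\section{Study of $N_2(\cB)$}

Here we bring together the descent of \S\ref{s:alg} and the upper bound of the
previous section.

\begin{lemma}\label{l:last}
Let $\eta\geq L^{-2}$ satisfy $\eta\tau(d)\geq256$. Then
$$
\sum\tau(abc)\ll E(\bd)\,\frac{\log(\eta\tau(d))}{\eta\tau(d)},
$$
where the sum is over the regular triples of type $\bd$ with $m>\eta$.
\end{lemma}

\begin{proof}
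Put $H=C^{\delta/10}$, $N=dH$ and $M=\eta N/128$, so that $M\geq d$. By Lemma
\ref{l:many}, each triple in the sum has $\gg H\tau(abc)$ primitive solutions
satisfying \eqref{eq:size}. For such a solution
$$
q\geq\tfrac14d_3H\sqrt{AB}\geq N .
$$
Since $m>\eta$, Lemma \ref{l:desc} shows that $\rho(\bv)$ is one of the
exceptional classes of Lemma \ref{l:cover}, with $Y=\eta\tau(d)/128$. Let $R_z$
be the set of these classes if $q\geq N$, and the empty set otherwise. It does
not depend on the triple. We may therefore apply Lemma \ref{l:count} with
$\beta\ll Y^{-1}\log Y$. The total number of solutions is $O(\beta HE(\bd))$,
and the result follows on dividing by $H$.
\end{proof}

Suppose that $\cB$ is lopsided. By \eqref{eq:taud}, a triple counted by
$N_2(\cB)$ has $m>\eta$, with $\eta=c_uK/\tau(d)$ for a constant $c_u>0$. If
$K$ is large enough in terms of $u$, then Lemma \ref{l:last} applies, and the
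number of such triples of type $\bd$ is
$$
\ll\frac{E(\bd)}{\tau(d)}\,\frac{\log K}K .
$$
If $\cB$ is balanced, we take $\eta=L^{-\theta_2+4\ve}$. By (ii) and
\eqref{eq:taud}, we have $\eta\tau(d)\to\infty$ and
$\eta\tau(abc)\gg L^{1/2+\ve}$. The number of triples of type $\bd$ is then
$$
\ll\frac{E(\bd)}{\tau(d)}\,\frac{\log L}{L^{1/2+\ve}} .
$$
Summing over $\bd$ by means of \eqref{eq:E}, we obtain
\begin{equation}\label{eq:N2}
N_2(\cB)\ll\begin{cases}VK^{-1}\log K, &\text{if $\cB$ is lopsided},\\
VL^{-\ve}\log L, &\text{if $\cB$ is balanced}.\end{cases}
\end{equation}

\medskip

It remains to sum over the boxes. From here on the implied constants are again
absolute. Permuting $a,b,c$ or changing all their signs does not affect $m$, so
only boxes with $A\leq B\leq C$ need be considered.

We begin with $\Sd(P)$. There are $\gg(\log P)^2$ boxes with $P/16<ABC\leq P/8$
and $A\geq P^{1/4}$. By Lemma \ref{l:mean}, they show that
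$\#\Sd(P)\gg P\sqrt{\log P}$. The boxes with $ABC\leq\sqrt P$ or
$\log B<L^{1/10}$ contain $O(P(\log P)^{1/5})$ elements of $\Sd(P)$, and we
discard them. In the others $L\asymp\log P$. For given $A=2^i$ and $B=2^j$, the
sum of $V$ over $C\leq P/(AB)$ is
$$
\ll\frac P{\sqrt{(i+1)(j+1)\log P}}.
$$
Hence the sum of $V$ over all remaining boxes is $O(P\sqrt{\log P})$. Those
with $B<AC^\delta$ or $A<P^\delta$ contribute
$O(\sqrt\delta\,P\sqrt{\log P})$ to this sum. The others are lopsided, and we
apply \eqref{eq:N0}, \eqref{eq:N1} and \eqref{eq:N2} to them, with $K=\psi(P)$.
As $P\to\infty$, the upper limit of the proportion of exceptions to Theorem
\ref{main} is therefore
$$
\ll\sqrt\delta+u^{-1}+2^{-\delta u/100}.
$$
We let $u\to\infty$ and then $\delta\to0$. Moreover, the regular triples in
these boxes satisfy $\tau(abc)=(\log P)^{\frac32\log2+O(\ve)}$, by (ii). Since
$\ve$ is arbitrary, this proves Theorem \ref{main} and Corollary \ref{cor} for
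$\Sd(P)$.

For $\Sn(P)$ we have $A=1$, and Lemma \ref{l:mean} gives
$\#\Sn(P)\gg P^2/\log P$. The boxes with $B<\sqrt P$ are trivially negligible.
The sum of $V$ over the others is $O(P^2/\log P)$, and those with $B<\delta P$
contribute $O(\delta P^2/\log P)$. The rest are lopsided, and their regular
triples satisfy $\tau(abc)=(\log P)^{\log2+O(\ve)}$. We conclude as before.

Finally, $\#\Sc(P)\gg P^3(\log P)^{-3/2}$. In the same way, the boxes with
$A<\delta P$ contain a proportion $O(\delta)+o(1)$ of this set. The others are
balanced, and the sum of $V$ over them is $O(P^3(\log P)^{-3/2})$. Thus
\eqref{eq:N0}, \eqref{eq:N1} and \eqref{eq:N2} complete the proof of Theorem
\ref{cube}.

\end{document}
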